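\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Lg}{\mathfrak g}
\newcommand{\SU}[1]{\mathsf{SU}(#1)}
\newcommand{\U}[1]{\mathsf{U}(#1)}
\newcommand{\SP}[1]{\mathsf{Sp}(#1)}
\newcommand{\SO}[1]{\mathsf{SO}(#1)}
\newcommand{\OG}[1]{\mathsf{O}(#1)}
\newcommand{\Spin}[1]{\mathsf{Spin}(#1)}
\newcommand{\G}{\mathsf{G}_2}
\newcommand{\F}{\mathsf{F}_4}
\newcommand{\E}[1]{\mathsf{E}_{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb H}
\newcommand{\Hor}{\mathcal H}
\newcommand{\Sym}{\mathrm{Sym}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Orbit spaces that are highly curved at one point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the isometric actions on unit spheres whose orbit space has a
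regular point at which all sectional curvatures exceed~$1$. With one
exception, the curvature of such a space is bounded away from~$1$ on the whole
regular part. We also complete the computation of the infimum of the curvature
of all orbit spaces of spheres, by showing that it is $28/25$ for
$S^7/\U2$.
\end{abstract}

\maketitle

\section{Introduction}

Consider an orthogonal representation of a compact Lie group $G$ on
$V=\R^{n+1}$, and suppose that the orbit space $X=S^n/G$ has dimension at
least two. For a point $x$ in the regular part $X_{reg}$, write $\kappa(x)$ for
the least sectional curvature at~$x$, and put $\kappa_X=\inf_x\kappa(x)$.
O'Neill's formula gives $\kappa_X\geq1$, and Gorodski and Lytchak~\cite{GL2}
showed that $\kappa_X\leq4$. Gorodski~\cite{G} called $X$ \emph{highly curved}
if $\kappa_X>1$, and classified the highly curved orbit spaces.

The hypothesis in that classification is a uniform bound. It is used by
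passing to singular strata, to special geodesics and to limits of tangent
planes, so in general one does not learn what happens at a given regular
point. Moreover, for the most delicate space on the list, $S^7/\U2$, it is
shown in~\cite{G} that $\kappa_X>1$, but no explicit lower bound is obtained.
In this paper we weaken the hypothesis to a condition at a single point, and
we find the missing constant. Groups are named up to finite coverings.

\begin{thm}\label{main}
Let $X=S^n/G$ have dimension at least $2$. There exists $x\in X_{reg}$ with
$\kappa(x)>1$ if and only if the representation of the identity component
$G^0$ is one of the following.
\begin{itemize}
\item[(i)] $G^0=\U2$ acts irreducibly on $\C^4$. Then $\dim X=3$ and
$\kappa_X=28/25$.
\item[(ii)] $G^0$ has a connected normal subgroup $K$, simple or a circle,
such that $V=V_1\oplus V_1$ as a $K$-module and $K$ is transitive on the unit
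sphere of~$V_1$. Then $\dim X\leq5$ and $\kappa(x)=4$ for all $x\in X_{reg}$.
\item[(iii)] $G^0=\U1$ acts on $\C^2$ with weights $a>b>0$. Then $\dim X=2$
and $\kappa_X=1+3b^2/a^2$.
\item[(iv)] $G^0$ is $\SU2$ or $\U2$ on $\C^2\oplus\R^3$; or $\SP2$,
$\SP2\U1$ or $\SP2\SP1$ on $\Q^2\oplus\R^5$; or $\Spin9$ on
$\R^{16}\oplus\R^9$. Then $\dim X=3$ for $\SU2$, $\dim X=2$ for the other
groups, and $\kappa_X=7/4$.
\item[(v)] $G^0=\SO3$ acts irreducibly on $\R^7$. Then $\dim X=3$, and
$\kappa(x)>1$ on an open dense set, but $\kappa(x)=1$ at some regular points.
\end{itemize}
For every other action, each point of $S^n$ lies on a great $2$-sphere that is
orthogonal to all the orbits it meets.
\end{thm}

\begin{cor}\label{values}
Let $X=S^n/G$ have dimension $m\geq2$.
\begin{itemize}
\item[(a)] If all sectional curvatures of $X_{reg}$ exceed $1$, then
$\kappa_X>1$.
\item[(b)] If $m\geq4$, the function $\kappa$ is constant on $X_{reg}$.
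\item[(c)] The values that occur as $\kappa_X$ are exactly the following:
\[ \begin{array}{c|c|c|c}
m=2 & m=3 & m=4,\,5 & m\geq6\\ \hline
1+3q^2,\ q\in\mathbb Q\cap[0,1] & 1,\ 28/25,\ 7/4,\ 4 & 1,\ 4 & 1
\end{array} \]
\end{itemize}
\end{cor}

In particular, an orbit space of dimension at least $3$ with curvature $>1$
has curvature $\geq28/25$, and this gap is sharp.

Cases (i)--(iv) are those of~\cite[Theorem~1.1]{G}, grouped differently, and
the values of $\kappa_X$ in (ii)--(iv) were known~\cite{G,GL1,St}. What is new
is that the list acquires only the entry~(v) under the one-point hypothesis,
and the constant in~(i). We do not use the classification in~\cite{G}, so we
also obtain another proof of it.

Gorodski asked for geometric reasons behind his list. For case~(i), which he
treated by a long computation with Thorpe's method, the reason turns out to be
that a Casimir $4$-form of the representation is the Cayley form of $\R^8$
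(subsection~\ref{u2}). The classification itself is obtained by constructing
horizontal $2$-spheres through an arbitrary point, by linear algebra and by
two parity arguments. Like the proofs in~\cite{G,GL2}, it relies on the lists
of representations of small degree, so it does not extend to inhomogeneous
singular Riemannian foliations.

\section{Preliminaries}

\subsection{Flats}\label{flats}
Write $S(V)$ for the unit sphere, $\Lg$ for the Lie algebra of $G$ and $g$ for
its dimension. Each $\xi\in\Lg$ defines a $2$-form
$\omega_\xi(x,y)=\langle\xi x,y\rangle$ on $V$. For $p\neq0$ we put
\[ N_p=(\Lg p)^\perp\subset V,\qquad \Hor_p=N_p\cap p^\perp. \]
Let $p\in S(V)$ be regular and let $x$, $y\in\Hor_p$ be orthonormal. The
O'Neill tensor $A_xy\in\Lg p$ and the curvature of the corresponding plane in
$X$ are given by
\begin{equation}\label{oneill}
\langle A_xy,\xi p\rangle=-\omega_\xi(x,y)\quad(\xi\in\Lg),\qquad
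\sec(x,y)=1+3|A_xy|^2.
\end{equation}

A subspace $E\subset V$ is \emph{horizontal} if all the forms $\omega_\xi$
vanish on it, that is, if $E$ is orthogonal to the orbits it meets. A
\emph{flat} is a horizontal subspace of dimension~$3$. The flats through $p$
correspond to the $2$-planes in $\Hor_p$ on which all $\omega_\xi$ vanish.
By~(\ref{oneill}), a regular point $p$ lies on a flat if and only if
$\kappa(Gp)=1$.

The union of all flats is a closed $G$-invariant cone. We call the
representation \emph{ruled} if this cone is $V$. The property depends only on
$\Lg$, and our task is to find the representations of cohomogeneity at least
$3$ that are not ruled.

\subsection{Enlargements}
The following is the pointwise form of a principle
from~\cite[\S2.3]{GL2} and~\cite[\S2.6]{G}.

\begin{lem}\label{enlarge}
The restriction of a ruled representation to a closed subgroup is ruled.
Moreover, the following representations are ruled:
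\begin{itemize}
\item[(a)] polar representations of cohomogeneity at least $3$;
\item[(b)] tensor products $V_1\otimes_{\mathbb F}V_2$, where
$\mathbb F=\R$, $\C$ or $\Q$ and $\dim_{\mathbb F}V_i\geq3$;
\item[(c)] sums $V_1\oplus V_2$, where $V_1\neq0$ and $V_2$ has cohomogeneity
at least~$2$.
\end{itemize}
\end{lem}

\begin{proof}
A flat for a group is a flat for its subgroups. Sections of a polar
representation are horizontal and cover $V$, which gives~(a). A representation
in~(b) is a restriction of the isotropy representation of a Grassmannian of
rank at least $3$. In~(c), given nonzero $p_i\in V_i$, choose a nonzero
$y\in V_2\cap\Hor_{p_2}$. Then $p_1$, $p_2$, $y$ span a flat through
$p_1+p_2$.
\end{proof}

\subsection{Normal spaces}
The next lemma replaces the index estimates of~\cite{GL2,G}.

\begin{lem}\label{normal}
Let $q\neq0$, and let $r\leq g$ be the dimension of the space of restrictions
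$\omega_\xi|_{N_q}$, $\xi\in\Lg$. If $\dim N_q\geq r+3$, then the
representation is ruled. In particular, a representation that is not ruled
satisfies
\begin{equation}\label{bound}
\dim V\leq g+\dim Gq+2\qquad\text{for all $q\neq0$.}
\end{equation}
\end{lem}

\begin{proof}
Every orbit meets $N_q$, for instance where $\langle\cdot,q\rangle$ is maximal
on it. So it suffices to find a flat through $q$ and a given
$p\in N_q\setminus\R q$. The subspace $N_q\cap N_p$ contains $p$ and $q$, and
has codimension at most $r$ in $N_q$. Hence it contains a vector $y$
independent of $p$ and $q$. Each $\omega_\xi$ vanishes on the pairs $(q,p)$,
$(q,y)$ and $(p,y)$.
\end{proof}

\subsection{Grassmannians of odd degree}

\begin{lem}\label{odd}
A representation is ruled if $g\leq6$ and $\dim V\geq g+6$, or if $g\leq14$
and $\dim V\geq g+10$.
\end{lem}

\begin{proof}
As $\dim\Hor_p\geq\dim V-g-1$, it is enough to show, for $j=5$ and $j=9$, that
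any $2j-4$ skew forms on $\R^j$ vanish on a common $2$-plane. The Grassmannian
of $2$-planes in $\C^j$ has dimension $2j-4$, and its Pl\"ucker embedding has
degree $\frac1{j-1}\binom{2j-4}{j-2}$, which is $5$ or $429$. Thus a generic
real linear section of codimension $2j-4$ consists of an odd number of points,
and one of them is real. The general case follows by compactness of the real
Grassmannian.
\end{proof}

\subsection{Doubling}

\begin{lem}\label{double}
If a real representation $(K,W)$ is ruled, then so is
$(\SO2\times K,\R^2\otimes W)$. If $W$ is a complex representation of $K$ and
$(\U1\times K,W)$ is ruled, then so is $(\U2\times K,\C^2\otimes_\C W)$.
\end{lem}

\begin{proof}
In both cases $V=W\oplus W$. Given $p=(p_1,p_2)\neq0$, choose flats
$E_i\subset W$ through $p_i$ and put $E=E_1\oplus E_2$. The forms coming from
$K$, and from diagonal matrices in $\mathfrak u(2)$, vanish on $E$. So the
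forms $\omega_\xi|_E$ span a space of dimension at most $2$, and
$\dim(E\cap\Hor_p)\geq6-2-1=3$. Two skew forms on $\R^3$ vanish on a common
$2$-plane, because every bivector in $\R^3$ is decomposable.
\end{proof}

\subsection{Small degree and small cohomogeneity}\label{small}
We need the following standard lists. They come from Weyl's dimension formula,
which is increasing in each coefficient of the highest weight;
cf.~\cite[Lemma~2.6 and Appendix]{K} and the tables in~\cite{Lu}.

\begin{lem}\label{lists}
Let $K$ be a compact connected simple group of dimension $d$, and let $W$ be a
nontrivial irreducible complex representation of degree $w$. Up to
automorphisms of the Lie algebra, the following hold.
\begin{itemize}
\item[(R)] Let $W$ be of real type. If $w\leq d+1$, then its real form is
transitive on the sphere ($\SO j$, $\G$, $\Spin7$, $\Spin9$), or is the
adjoint representation, or is the action of $\SP j$, $j\geq3$, or $\F$ on
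traceless Hermitian matrices. If $d+1<w\leq2d+2$, then its real form is either
polar ($\SO j$ on $\Sym^2_0\R^j$, $\SP4$ on $\R^{42}$, $\SU8$ on $\R^{70}$,
$\Spin{16}$ on $\R^{128}$) or one of
\begin{gather*}
(\SO3,\R^7),\quad(\G,\Sym^2_0\R^7),\quad(\SO7,\Lambda^3\R^7),\quad
(\SO8,\Lambda^3\R^8),\\
(\Spin{15},\R^{128}),\quad(\Spin{17},\R^{256}).
\end{gather*}
\item[(C)] If $W$ is of complex type and $w\leq d+1$, then $(K,W)$ is $\SU j$
on $\C^j$, $\Sym^2\C^j$ $(j\geq3)$ or $\Lambda^2\C^j$ $(j\geq5)$, or one of
\begin{gather*}
(\SU7,\Lambda^3\C^7),\quad(\SU8,\Lambda^3\C^8),\\
(\Spin{10},\C^{16}),\quad(\Spin{14},\C^{64}),\quad(\E6,\C^{27}).
\end{gather*}
\item[(Q)] If $W$ is of quaternionic type and $w\leq d+3$, then $(K,W)$ is
$(\SP j,\C^{2j})$, or $\SU2$ on $\Sym^3\C^2$ or $\Sym^5\C^2$, or one of
\begin{gather*}
(\SP3,\Lambda^3_0\C^6),\quad(\SU6,\Lambda^3\C^6),\quad(\Spin{11},\C^{32}),\\
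(\Spin{12},\C^{32}),\quad(\Spin{13},\C^{64}),\quad(\E7,\C^{56}).
\end{gather*}
\end{itemize}
\end{lem}

We also quote three facts from the classification of representations of low
cohomogeneity~\cite{HL,St} and from~\cite[Theorem~1.3]{GL1}.
\begin{itemize}
\item[(F1)] The connected linear groups transitive on spheres are $\SO j$,
$\SU j$, $\U j$, $\SP j$, $\SP j\U1$, $\SP j\SP1$, $\G$, $\Spin7$ and
$\Spin9$.
\item[(F2)] If such a group $K\subset\SO{V_1}$ is simple or a circle, then
$S(V_1\oplus V_1)/K$ is an orbifold of constant curvature $4$ and dimension at
most~$5$.
\item[(F3)] The irreducible non-polar representations of connected groups with
cohomogeneity $3$ are $(\SO2\times\Spin9,\R^2\otimes\R^{16})$ and, for
$j\geq2$,
\[ (\U2\times\SP j,\C^2\otimes_\C\C^{2j}),\qquad
(\SU2\times\SP j,\Sym^3\C^2\otimes_\Q\Q^j). \]
Their spherical quotients have constant curvature $4$.
\end{itemize}
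The representations in (F3) belong to case~(ii) of Theorem~\ref{main}, with
$K=\Spin9$ or~$\SP j$.

\section{Some special representations}

Here we treat the representations for which the lemmas above do not suffice.

\subsection{The representation $(\U2,\C^4)$}\label{u2}
We show that $\kappa_X=28/25$. Let $v_0,\ldots,v_3$ be the standard unitary
weight basis of $V=\Sym^3\C^2$, and define the complex linear map $B$ by
\[ Bv_0=\sqrt3\,v_1,\quad Bv_1=2v_2,\quad Bv_2=\sqrt3\,v_3,\quad Bv_3=0. \]
Then $\mathfrak{su}(2)$ acts through the operators
\[ L_1=\mathrm{diag}(3i,i,-i,-3i),\qquad L_2=B-B^*,\qquad L_3=i(B+B^*). \]
For $\zeta\in\R^3$, the operator $L_\zeta=\sum\zeta_jL_j$ is conjugate to
$|\zeta|L_1$, so it has norm $3|\zeta|$. Let $R_1=i$, $R_2$, $R_3=R_1R_2$ be
the invariant quaternionic structure. The algebra $\Lg=\mathfrak u(2)$ is
spanned by $L_1$, $L_2$, $L_3$ and $R_1$.

\subsubsection{The Cayley form}
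The idea of summing the squares $\omega_\xi\wedge\omega_\xi$ over an
orthonormal basis of a Lie algebra goes back to Kostant. The resulting
$4$-form vanishes for the isotropy representation of a symmetric space;
see~\cite{MS}. We use this for a larger group in order to identify the
$4$-form of $\U2$.

\begin{lem}\label{cayley}
If $p\in S(V)$ and $x$, $y\in\Hor_p$ are orthonormal, then
\[ \Big|\,\frac13\sum_{j=1}^3\omega_{L_j}(x,y)\,L_jp
+2\,\omega_{R_1}(x,y)\,R_1p\,\Big|=1. \]
\end{lem}

\begin{proof}
For a skew operator $\xi$ put
\[ T_\xi(x,y,z)=\omega_\xi(x,y)\,\xi z+\omega_\xi(y,z)\,\xi x
+\omega_\xi(z,x)\,\xi y. \]
This is the triple product dual to the $4$-form $\frac12\omega_\xi^2$. The six
operators $L_j$, $R_j$ define the isotropy representation of $\G/\SO4$. By
invariance of the Killing form, the bracket of $x$, $y\in V$ in
$\Lg_2=\mathfrak{so}(4)\oplus V$ is
\[ [x,y]=\alpha\sum\omega_{L_j}(x,y)L_j+\beta\sum\omega_{R_j}(x,y)R_j \]
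for some $\alpha$, $\beta>0$. The Jacobi identity says that
$\alpha\sum T_{L_j}+\beta\sum T_{R_j}=0$. Restrict the corresponding identity
of $4$-forms to the quaternionic line $\C v_0+\C v_3$. There each
$\frac12\omega_{R_j}^2$ is the volume form, $\frac12\omega_{L_1}^2$ is $-9$
times the volume form, and $\omega_{L_2}=\omega_{L_3}=0$. Hence
$\beta=3\alpha$, and
\[ T:=\frac13\sum T_{L_j}+2T_{R_1}=T_{R_1}-T_{R_2}-T_{R_3}. \]
Thus $-T$ is dual to
\[ \tfrac12\big(\omega_{R_2}^2+\omega_{R_3}^2-\omega_{R_1}^2\big)
=\tfrac12\omega_{R_2}^2
+\mathrm{Re}\,\tfrac12(\omega_{R_3}+i\omega_{R_1})^2. \]
This is the Cayley form, written in terms of the K\"ahler form and a complex
volume form for $R_2$. Therefore $T$ is, up to sign, the triple cross product
of the octonions, and it maps orthonormal triples to unit
vectors~\cite[Chapter~IV]{HaL}. Finally, $T(x,y,p)$ is the vector in the
statement, because $\omega_\xi(p,x)=\omega_\xi(p,y)=0$ for $\xi\in\Lg$.
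\end{proof}

\subsubsection{The lower bound}
Let $p$ be regular, and put $a=|A_xy|$ and $\zeta_j=\omega_{L_j}(x,y)$.
By~(\ref{oneill}) we have $|\omega_{R_1}(x,y)|\leq a$ and
\[ |\zeta|^2=\omega_{L_\zeta}(x,y)\leq a\,|L_\zeta p|\leq3a|\zeta|. \]
Lemma~\ref{cayley} now gives
$1\leq\frac13|L_\zeta p|+2a\leq|\zeta|+2a\leq5a$. Hence
$\sec(x,y)\geq1+\frac3{25}$.

\subsubsection{Sharpness}
Put $u=\sqrt3\,v_2+\sqrt2\,v_3$ and $u'=\sqrt3\,v_2-\sqrt2\,v_3$. For small
$t>0$ consider the mutually orthogonal vectors
\[ p=v_0+tu,\qquad x=u-5tv_0,\qquad y=i(u'-tv_0). \]
The isotropy group of $v_0$ acts as a circle with weight $j$ on $\C v_j$, and
$u\in\Hor_{v_0}$ has trivial stabilizer in this circle. By the slice theorem,
$p$ is regular.

Let $\eta=3R_1-L_1$. We have
\begin{align*}
\eta v_0&=0, & \eta u&=i(4\sqrt3\,v_2+6\sqrt2\,v_3),\\
L_2v_0&=\sqrt3\,v_1, & L_2u&=-2\sqrt3\,v_1-\sqrt6\,v_2+3v_3,\\
L_3v_0&=i\sqrt3\,v_1, & L_3u&=i(2\sqrt3\,v_1+\sqrt6\,v_2+3v_3).
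\end{align*}
All these vectors are orthogonal to $v_0$, $u$, $iv_0$ and $iu'$. So
$\omega_\eta$, $\omega_{L_2}$ and $\omega_{L_3}$ vanish on the span of $p$,
$x$, $y$. Moreover,
\[ \omega_{R_1}(p,x)=\omega_{R_1}(p,y)=0,\qquad \omega_{R_1}(x,y)=1+5t^2. \]
In particular $x$, $y\in\Hor_p$. Denote unit vectors by hats, and let $Z_t$ be
the real span of $\eta u$, $L_2p$, $L_3p$. By~(\ref{oneill}), the vector
$A_{\hat x}\hat y\in\Lg p=Z_t+\R\,ip$ is orthogonal to $Z_t$, and
\[ |A_{\hat x}\hat y|=\frac{1+5t^2}{|x|\,|y|\,\mathrm{dist}(i\hat p,Z_t)}. \]
As $t\to0$, both $|x|$ and $|y|$ tend to $\sqrt5$. Also $Z_t$ tends to the
span of $\eta u$, $v_1$, $iv_1$, which is orthogonal to $iv_0=\lim i\hat p$.
Hence $|A_{\hat x}\hat y|\to1/5$, and $\kappa_X=28/25$.

\subsection{The representation $(\SU2,\C^4)$}\label{su2}
This representation is ruled. That is contained in~\cite[\S3.6.1]{G}; here is
a short verification. Keep the notation above. Every orbit of the normalizer
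$\SO4$ on $S^7$ contains a point $p=cv_0+sv_2$, where $c=\cos t$, $s=\sin t$
and $0\leq t\leq\pi/6$. A basis of $\Hor_p$ for the action of $\SU2$ is
\begin{align*}
x_0&=-sv_0+cv_2, & x_2&=\sqrt3\,sv_1-(\sqrt3\,c-2s)v_3,\\
x_1&=i(sv_0+3cv_2), & x_3&=i\big(\sqrt3\,sv_1-(\sqrt3\,c+2s)v_3\big).
\end{align*}
In the dual basis, for $(j,k,l)$ a cyclic permutation of $(1,2,3)$, one finds
\[ \omega_{L_j}|_{\Hor_p}=-3\,(x^0\wedge x^j+h_j\,x^k\wedge x^l), \]
where $h_1=3c^2-5s^2$ and $h_{2,3}=s^2-3c^2\mp4\sqrt3\,sc$. All three forms
annihilate the bivectors $\sigma_j=h_j\,x_0\wedge x_j-x_k\wedge x_l$. Since
$h_1>0>h_2$, we may form
$\sigma=\sqrt{-h_2}\,\sigma_1+\sqrt{h_1}\,\sigma_2\neq0$. It satisfies
$\sigma\wedge\sigma=0$, so it is decomposable and defines a flat through $p$.

\subsection{The representation $(\SO3,\R^7)$}\label{so3}
We prove the assertions in case~(v). Let $V$ be the space of harmonic cubics
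in $x$, $y$, $z$, with the invariant inner product for which monomials are
orthogonal and $|x^ay^bz^c|^2=a!\,b!\,c!$. The Lie algebra is spanned by
$\xi_3=x\partial_y-y\partial_x$ and its cyclic permutations $\xi_1$, $\xi_2$.
Let $h_1=x(2x^2-3y^2-3z^2)$, and define $h_2$, $h_3$ cyclically. These are the
zonal harmonics, so $\langle f,h_j\rangle=c\,f(e_j)$ for all $f\in V$, with a
constant $c>0$.

At $p=xyz$, the space $\Lg p$ is spanned by $z(x^2-y^2)$ and its cyclic
permutations. Hence $h_1$, $h_2$, $h_3$ form a basis of $\Hor_p$. As
$\nabla h_1(e_2)=(-3,0,0)$, we get
\[ \omega_{\xi_j}(h_1,h_2)=c\,(\xi_jh_1)(e_2)=3c\,\delta_{j3}, \]
and similarly for the other pairs. So $\Lg\to\Lambda^2\Hor_p^*$ is an
isomorphism.

The only singular orbit in $S^6$ is the $2$-sphere of unit zonal harmonics,
and its complement is connected. A point $q$ of the complement lies on a flat
precisely when the determinant of $\Lg\to\Lambda^2\Hor_q^*$ vanishes. This is
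an analytic condition which fails at $p/|p|$. Therefore $\kappa>1$ on an open
dense set.

On the other hand, let
\[ f_1=3z(x^2-y^2)+x^3-3xy^2,\qquad f_2=6xyz-3x^2y+y^3. \]
Both have zero gradient at $e_3$, so $\omega_\xi(f_j,h_3)=0$ for all $\xi$.
Next,
\[ \langle\xi_1f_1,f_2\rangle=36-18-18=0,\qquad
\langle\xi_3f_1,f_2\rangle=-72+72=0, \]
and $\langle\xi_2f_1,f_2\rangle=0$ by parity in $y$. Thus $h_3$, $f_1$, $f_2$
span a flat.

This flat contains points that are regular even for the normalizer $\OG3$ of
$G^0$, hence for $G$. Indeed, the stabilizer of $h_3$ in $\OG3$ is $\OG2$, and
\[ \cos\theta\,f_1+\sin\theta\,f_2
=\mathrm{Re}\big(3e^{-i\theta}z(x+iy)^2+e^{i\theta}(x+iy)^3\big)
\in\Hor_{h_3} \]
has trivial stabilizer in $\OG2$ if $5\theta\notin\pi\mathbb Z$. The slice
theorem applies.

\subsection{Pairs of Hermitian $3\times3$ matrices}\label{jordan}
Let $K=\SU3$, $\SP3$ or $\F$ act on the space $W$ of traceless Hermitian
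$3\times3$ matrices over $\C$, $\Q$ or $\mathbb O$. We claim that
$(\SO2\times K,W\oplus W)$ is ruled.

For $v\in W$ let $v^\#$ be the traceless part of $v^2$. If $v$ has distinct
eigenvalues, then $v$ and $v^\#$ span a plane $E(v)$ which is conjugate to the
plane of diagonal matrices, and so is $K$-horizontal. The matrices with a
repeated eigenvalue form a cone of codimension at least $3$. Hence, for a
dense set of $p=(p_1,p_2)$, all the matrices
$v_\theta=\cos\theta\,p_1+\sin\theta\,p_2$ have distinct eigenvalues. It
suffices to consider such $p$. Put
\[ \delta(\theta)=\big\langle v_\theta\wedge v_\theta^\#,\,
v_{\theta+\pi/2}\wedge v_{\theta+\pi/2}^\#\big\rangle. \]
The map $v\mapsto v\wedge v^\#$ is odd, so
$\delta(\theta+\pi/2)=-\delta(\theta)$, and $\delta$ has a zero. After moving
$p$ by $\SO2$, we may assume $\delta(0)=0$. This means that the inner product
pairs $E(p_1)$ and $E(p_2)$ with rank at most one.

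On $E(p_1)\oplus E(p_2)$ the forms coming from $K$ vanish. The remaining form
$\langle x_1,y_2\rangle-\langle x_2,y_1\rangle$ has a kernel of dimension at
least two. Any $3$-dimensional subspace of $E(p_1)\oplus E(p_2)$ containing
$p$ and a $2$-plane of this kernel is a flat.

\subsection{The representation $(\U1\times\G,\C^{14})$}\label{g2}
This one is ruled as well. Let $(e,h,e')$ be the standard
$\mathfrak{sl}_2$-triple of the highest root of $V=\Lg_2^\C$. The eigenspaces
$V_2,\ldots,V_{-2}$ of $\mathrm{ad}\,h$ have complex dimensions $1$, $4$, $4$,
$4$, $1$, and the tangent space to the orbit of $e$ is
$i\R e\oplus V_1\oplus\C h$. Thus
\[ N_e=\R e\oplus N',\qquad
N'=\big(V_0\cap(\C h)^\perp\big)\oplus V_{-1}\oplus V_{-2}, \]
and $\dim N_e=17$. The operator $\mathrm{ad}\,e$ maps $N'$ into
$V_2\oplus V_1\oplus\C h=N'^\perp$, and hence so does its adjoint
$\mathrm{ad}\,e'$. Since $e$ is in the kernel of every $\omega_\xi|_{N_e}$,
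the forms of the elements $\xi=ze-\bar ze'$, $z\in\C$, vanish on $N_e$. So
Lemma~\ref{normal} applies with $r\leq15-2=13$.

\section{Main result}

We now prove Theorem~\ref{main}. The $G$-regular points form an open dense
subset of the $G^0$-regular ones, and the two quotients have the same
curvatures there. As subsection~\ref{so3} already covers disconnected groups,
we may assume that $G$ is a connected subgroup of $\SO V$.

\subsection{The curvature of the listed spaces}
Cases (i) and~(v) were settled in subsections~\ref{u2} and~\ref{so3}. The
values of $\kappa_X$ in case~(iii) and for $(\SU2,\C^2\oplus\R^3)$ are
computed from the explicit metrics in~\cite[\S3.1, \S3.2]{G}.

In the rest of case~(iv), $V=\mathbb F^2\oplus\R^j$, where
$\mathbb F=\C$, $\Q$, $\mathbb O$ and $j=3$, $5$, $9$. The stabilizer of a
unit vector of $\R^j$ has cohomogeneity $2$ on $\mathbb F^2$, so $\dim X=2$.
If $h:\mathbb F^2\to\R^j$ is the quadratic Hopf map, then $a=|x|^2$, $b=|y|^2$
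and $\varphi=\langle h(x),y\rangle$ are independent invariants of
$(x,y)\in V$, with range given by $a$, $b\geq0$ and $\varphi^2\leq a^2b$. We
have $|\nabla\varphi|^2=4ab+a^2$, and the other products of their gradients
are given by Euler's identity. The same formulas hold for $\mathbb F=\R$,
$j=2$, which is case~(iii) with weights $2$ and $1$. Since they determine the
quotient metric, $\kappa_X=7/4$.

In case~(ii), the map $S(V)/K\to X$ is a Riemannian submersion on an open
dense set. So~(F2) gives $\dim X\leq5$ and $\kappa\geq4$. If $G$ is
irreducible, subsections~\ref{real} and~\ref{complex} below show that it
appears in~(F3), and then $\kappa=4$. Otherwise $V$ is the sum of two
invariant subspaces whose unit spheres are orbits. A dense set of regular
points of $X$ then lies on minimizing geodesics of length $\pi/2$ between
these two orbits, and these geodesics have regular interior. If $\kappa(x)>4$
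at such a point, Sturm comparison would give a pair of conjugate points in
that interior, which is impossible. By continuity, $\kappa=4$ everywhere.

It remains to show that a representation of cohomogeneity at least $3$ that is
not ruled is on the list.

\subsection{Reducible case}
Let $V=V_1\oplus V_2$, with $\dim V_1\geq\dim V_2>0$. By
Lemma~\ref{enlarge}(c), both summands have cohomogeneity one. Also
$\dim V_2\geq2$, since $V$ has cohomogeneity at least $3$. If $\dim V_1=2$,
then $G$ is a circle, and we are in case~(ii) or~(iii).

Suppose $\dim V_1\geq3$. By~(F1), some simple normal subgroup $K$ of $G$ is
transitive on $S(V_1)$. It acts nontrivially on $V_2$, for otherwise $G$ would
be transitive on $S(V_1)\times S(V_2)$. In fact $K$ is transitive on $S(V_2)$.
If its rank is at least $2$, this follows from~(F1). If its rank is $1$, it
follows because $\dim V_2\leq\dim V_1\leq4$ and $K$ fixes no nonzero vector of
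$V_2$.

If $V_1$ and $V_2$ are equivalent real $K$-modules, we are in case~(ii). If
not, (F1) shows that $K=\Spin j$ with $j\in\{3,5,6,7,8,9\}$ and that, up to
triality, $V_1$ is a spin representation and $V_2=\R^j$. For $j=6$, $7$, $8$,
the group $\Spin{j-1}$ is transitive on $S(V_1)=S^7$, so the cohomogeneity is
$2$. For $j=3$, $5$, $9$, we have $G=K\cdot Z$, where $Z$ is connected and
centralizes $K$. Thus $Z$ is trivial if $j=9$, and otherwise it is a subgroup
of $\SP1$ acting only on $V_1$. The choice $j=3$, $Z=\SP1$ has cohomogeneity
$2$. The other choices make up case~(iv).

\subsection{Simple groups extended by scalars}
Before turning to irreducible representations we prove two propositions, in
which no assumption is made on the cohomogeneity. Let $K$, $W$, $d$, $w$ be as
in Lemma~\ref{lists}. Let $v$ be a highest weight vector, and let $f$ be the
real dimension of the $K$-orbit of the line $\C v$. This line is fixed by a
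maximal torus, so $f\leq d-1$.

\begin{prop}\label{quat}
Let $W$ be of quaternionic type and let $a\in\{1,2\}$. If
$(\SP a\times K,\Q^a\otimes_\Q W)$ is not ruled, then $(K,W)$ is
$(\SP j,\C^{2j})$ or $(\SU2,\Sym^3\C^2)$.
\end{prop}

\begin{proof}
The orbit of $e_1\otimes v$ has dimension at most $f+4a-1$. So~(\ref{bound})
gives
\[ 2w\leq d+f+8\quad(a=1),\qquad 4w\leq d+f+19\quad(a=2). \]
In both cases $w\leq d+3$, and $W$ is in list~(Q). For $W=\Sym^5\C^2$ we have
$(g,\dim V)=(6,12)$ or $(13,24)$, and Lemma~\ref{odd} applies. We must exclude
the last six entries of the list.

Let $a=1$. For $K=\SP3$, $\SU6$, $\Spin{12}$ and $\E7$ we obtain the isotropy
representations of the exceptional quaternion-K\"ahler symmetric spaces of
rank~$4$. For $\Spin{11}$ and $\Spin{13}$ we obtain restrictions of the polar
representations $(\SP1\times\Spin{12},\R^{64})$ and $(\Spin{16},\R^{128})$, of
cohomogeneities $4$ and $8$. All are ruled by Lemma~\ref{enlarge}.

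For $a=2$ the inequality fails:
\[ \begin{array}{c|cccccc}
K&\SP3&\SU6&\Spin{11}&\Spin{12}&\Spin{13}&\E7\\ \hline
f&12&18&30&30&42&54\\
d+f+19&52&72&104&115&139&206\\
4w&56&80&128&128&256&224
\end{array} \]
This proves the proposition.
\end{proof}

\begin{prop}\label{cx}
If $(\U1\times K,W)$ is not ruled, then either $W$ is the complexification of
a representation that is transitive on the sphere, or $(K,W)$ is one of
\begin{gather*}
(\SU j,\C^j),\quad(\SP j,\C^{2j}),\quad(\SU5,\Lambda^2\C^5),\\
(\Spin{10},\C^{16}),\quad(\SU2,\Sym^3\C^2).
\end{gather*}
\end{prop}

\begin{proof}
If $W$ is of quaternionic type, enlarge $\U1$ to $\SP1$ and apply
Proposition~\ref{quat}. In general the orbit of $v$ has dimension $f+1$,
so~(\ref{bound}) gives
\begin{equation}\label{cxbound}
2w\leq d+f+4,
\end{equation}
whence $w\leq d+1$.

Let $W$ be of complex type, and go through list~(C). For $\Sym^2\C^j$
$(j\geq3)$, $\Lambda^2\C^j$ $(j\geq6)$ and $\C^{27}$, the action of
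$\U1\times K$ is polar of cohomogeneity at least $3$. For $\Lambda^3\C^7$ and
$\C^{64}$ it is a restriction of the polar representation $(\SU8,\R^{70})$ or
$(\Spin{16},\R^{128})$, of cohomogeneity $7$ or $8$. For $\Lambda^3\C^8$ we
have $(w,d,f)=(56,63,30)$, which violates~(\ref{cxbound}). The other entries
appear in the statement.

Let $W$ be of real type, with real form $W_0$. Then our representation is
$(\SO2\times K,\R^2\otimes W_0)$, and by list~(R), $W_0$ is polar. By
Lemmas~\ref{enlarge}(a) and~\ref{double}, the cohomogeneity of $W_0$ is at
most $2$. If it is $2$, then $W_0$ is one of the three spaces in
subsection~\ref{jordan}, or the adjoint representation of $\G$ or $\SP2$. The
first four are excluded by subsections~\ref{jordan} and~\ref{g2}. In the last
case we have a restriction of $(\U4,\Sym^2\C^4)$, which is polar of
cohomogeneity~$4$.
\end{proof}

From now on $(G,V)$ is irreducible, not ruled, and of cohomogeneity at
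least~$3$. By Lemma~\ref{enlarge}(a) it is not polar. So if its cohomogeneity
is $3$, it appears in~(F3) and belongs to case~(ii).

\subsection{Real type}\label{real}
Assume that $V$ has no invariant complex structure. Then $G$ is semisimple,
and $V^\C=W_1\otimes\cdots\otimes W_k$, where the $W_i$ are irreducible
representations of the simple factors. Each $W_i$ is of real or quaternionic
type, and an even number are quaternionic.

Let $k=1$. By~(\ref{bound}), $\dim V\leq2g+2$, so $V$ is one of the six
representations displayed in list~(R). The first is case~(v). Those of $\G$
and $\Spin{15}$ are restrictions of polar representations of $\SO7$ and
$\Spin{16}$, of cohomogeneities $6$ and $8$. The other three
violate~(\ref{bound}):
\begin{itemize}
\item for $\Lambda^3\R^7$, take a $3$-form $q$ with stabilizer $\G$; then
$35>21+7+2$;
\item for $\Lambda^3\R^8$, take $q=e_1\wedge e_2\wedge e_3$; then
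$56>28+15+2$;
\item for $\R^{256}$, let $q$ be the real part of a highest weight vector,
which is fixed by $\SU8$; then $\dim Gq\leq73$ and $256>136+73+2$.
\end{itemize}

Let $k\geq2$. If some $W_i$ is of real type, or if $k\geq4$, then $V$ is a
real tensor product of factors of dimension at least $3$, and is ruled. Hence
$V=W_1\otimes_\Q W_2$, and by Lemma~\ref{enlarge}(b) we may assume that
$a=\dim_\Q W_1\leq2$. So $W_1$ is the vector representation of $\SP a$ or is
$\Sym^3\C^2$. Enlarging the first factor to $\SP a$, we see from
Proposition~\ref{quat} that $W_2$ is the vector representation of some $\SP j$
or is $\Sym^3\C^2$. If both are $\Sym^3\C^2$, then $(g,\dim V)=(6,16)$, which
Lemma~\ref{odd} excludes. The remaining representations are the isotropy
representations of quaternionic Grassmannians of rank at most $2$, that of
$\G/\SO4$, and the last family in~(F3). All have cohomogeneity at most~$3$.

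\subsection{Complex and quaternionic types}\label{complex}
Finally, assume that $V$ has an invariant orthogonal complex structure. Let
$G'$ be the semisimple part of $G$, and let $\hat G=\U1\cdot G'$, where $\U1$
acts by scalars. Then $G$ is $G'$ or $\hat G$, and $\hat G$ is not ruled. Write
$V=W_1\otimes\cdots\otimes W_k$ according to the simple factors of $G'$. Here
$k\geq1$, and for $k=1$ the possibilities are listed in Proposition~\ref{cx}.

Let $k\geq2$. By Lemma~\ref{enlarge}(b), the factors cannot be divided into
two groups each of total dimension at least $3$. Hence $V=\C^2\otimes W$,
where $W$ is either $\C^2\otimes\C^2$ or a representation of a simple group
$K$. If $W$ has a real form $W_0$, as $\C^2\otimes\C^2$ does, then
$V=\R^4\otimes_\R W_0$ is ruled. So $\hat G=\U2\times K$ and $W$ is not of real
type. By Lemma~\ref{double}, $(K,W)$ is one of the five entries displayed in
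Proposition~\ref{cx}. We exclude the last three.

The restriction of $\Lambda^3\C^6$ from $\SU6$ to $\U1\cdot\SU5$ is
$W\oplus\overline W$, where $W=\Lambda^2\C^5$ and the circle acts on $W$ by
nontrivial scalars. Likewise, a half-spin representation of $\Spin{12}$
restricts to $\U1\cdot\Spin{10}$ as $W\oplus\overline W$, where $W=\C^{16}$.
For these two choices of $W$, therefore, $(\hat G,V)$ is a restriction of
$(\SP1\times\SU6,\R^{40})$ or $(\SP1\times\Spin{12},\R^{64})$. Both are polar
of cohomogeneity $4$. For $W=\Sym^3\C^2$, the orbit of a highest weight vector
has dimension $5$, and $16>7+5+2$ violates~(\ref{bound}).

We are left with the representations of $\hat G$ listed in
Proposition~\ref{cx}, and with $\U2\times\SU j$ on $\C^2\otimes\C^j$ and
$\U2\times\SP j$ on $\C^2\otimes\C^{2j}$. If $V=\Sym^3\C^2$, then $G=\U2$ by
subsection~\ref{su2}, and this is case~(i). The groups $\U1\times\Spin9$ and
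$\U2\times\SP j$, $j\geq2$, have cohomogeneity~$3$. For them $G'$ preserves a
real form of $V$, so irreducibility forces $G=\hat G$. In all other cases
$\hat G$ has cohomogeneity at most~$2$~\cite{HL,St}, so $G$ has cohomogeneity
at most~$3$.

This completes the proof of Theorem~\ref{main}. Corollary~\ref{values} is read
off from the list. The value $1$ is attained in every dimension by the trivial
group, and the value $4$ is attained in dimensions $2$, $3$, $4$, $5$ by the
doubles of the vector representations of $\U1$, $\SU3$, $\SP1$, $\SP2$.

\end{document}
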